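\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\sgn}{sgn}

\title{On Matching Pennies and the Hardness of Stable Behavior in Linear Influence Games: A One-Gadget Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the hardness theorem of Irfan and Ortiz for \emph{pure-strategy Nash equilibria (PSNE)} of \emph{linear influence games (LIGs)}. The theorem says that three existence problems are NP-complete, that a uniqueness problem is co-NP-complete, and that counting is \#P-complete on bipartite graphs and on stars. The original proof builds five games. We build one, from a two-player gadget that has an equilibrium exactly when a given integer-valued affine function is nonzero. Verifying the gadget takes a single substitution. We also show that ``unique'' must be read as in the original membership argument, namely that there is no second equilibrium. The ``exactly one'' version is co-NP-hard, but it is not in co-NP unless the polynomial hierarchy collapses.

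\medskip\noindent
{\small\textit{Keywords:} Influence Games, Nash Equilibrium, Matching Pennies, Computational Complexity}
\end{abstract}

\section{Introduction}

Members of a network imitate some of their neighbors and oppose others. When both kinds of influence are present, there may be many stable patterns of behavior, or none. Anyone who wants to predict or steer such a network therefore meets three questions: \emph{Is there a stable outcome of the desired kind? Is it the only one? How many stable outcomes are there?}

\citet{IO} introduced linear influence games to study such networks, and proved that all three questions are intractable. Their hardness theorem (Theorem~4.5 of the arXiv version, restated here as Theorem~\ref{thm:main}) is our subject.

\subsection{Overview of Our Reduction}

Suppose that player $y$ wants to agree with player $z$, who wants to disagree with $y$. This is matching pennies, and it has no PSNE. Now add an integer \emph{bias} $L$ to the influence on $y$. If $L\neq0$, then $y$ can follow the sign of $L$ whatever $z$ does, and the pair has exactly one PSNE. So the pair enforces the constraint $L\neq0$ without affecting the number of solutions.

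We let other players, who are indifferent between their actions, determine the bias. If $L$ is the number of true literals in a clause, the pair enforces that clause. If $L$ is a subset sum minus its target, a single pair gives a star on which counting is hard.

\subsection{Our Contributions}

The theorem is due to Irfan and Ortiz. This paper provides
\begin{enumerate}
\item one construction, verified without case analysis, that yields every part of the theorem;
\item hard instances for all four decision problems that are bipartite and have influence factors in $\{0,\pm\frac12,\pm1\}$, with at most one player required to play $1$; and
\item a clarification of the sense in which uniqueness belongs to co-NP.
\end{enumerate}

\section{Background}

\subsection{Connection to the Original Proof}

\citet{IO} first change the action set to $\{0,1\}$. They then give one reduction from 3-SAT, one from \#KNAPSACK, and three from monotone one-in-three SAT. Two of the last three add quadratically many padding players, and one also adds two verification players. In the 3-SAT game, variables and clauses influence each other. Ruling out an equilibrium with a false clause therefore takes an argument about the combined effect of all the clauses that contain a variable.

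We keep their variable and clause players, and their use of a solution-preserving reduction for counting. In our game, however, nothing influences a variable, so each constraint can be checked alone. No padding or verification players are needed.

\subsection{Connection to Literature on Threshold Networks}

Apart from the treatment of ties, a PSNE of an LIG is a stable state of a weighted threshold network, as studied by \citet{Alon}. \citet{FO} proved that counting stable states of Hopfield nets is \#P-complete, and \citet{SO} survey related hardness results. \citet{Qiu} give a solution-preserving reduction from 3-SAT to bipartite anti-coordination networks. Their gadgets rely on a node reading its own state, which the influence function of an LIG cannot do.

\subsection{Related Work in Game Theory}

Punishing a violated constraint with a subgame that has no PSNE is a well-known idea. Matching pennies is used in this way by \citet{SV}, \citet{DSVV}, and \citet{JS}. The shape of our gadget, two mutually dependent players whose stability depends on a group of others, is described informally by \citet[Section~2]{GGS}. These papers allow general payoffs, so their results do not apply directly to LIGs. Networks of imitators and contrarians also appear in the fashion game \citep{Cao}.

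The closest reduction we know with additive payoffs is that of \citet{SA}. They prove that PSNE existence in polymatrix games is NP-complete by letting indifferent source nodes encode a PARTITION instance and attaching two triangles of three-action players. \citet{SW} prove hardness of constrained existence for two-color coordination games on acyclic digraphs, which corresponds to part~1(b) below.

Our addition is the observation that simply adding the constraint to the influence on one pennies player is enough. Two actions and linear influences then suffice, and the same gadget handles existence, uniqueness, and counting on stars.

\section{Linear Influence Games}

\subsection{The Model}

\begin{definition}[Linear Influence Game]
An LIG has finitely many players. Player $i$ chooses $x_i\in\{-1,1\}$ and receives the payoff $x_if_i(\x_{-i})$, where
\[
f_i(\x_{-i})=\sum_{j\neq i}w_{ji}x_j-b_i
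\]
is its \emph{influence function}. The \emph{influence factors} $w_{ji}$ and \emph{thresholds} $b_i$ are given as rationals in binary. Players $i$ and $j$ are adjacent in the \emph{underlying graph} if $w_{ij}\neq0$ or $w_{ji}\neq0$.
\end{definition}

Thus we specify an LIG by giving each player an affine function of the other players' actions. A PSNE is a joint action from which no single player gains by switching. Switching negates the player's payoff, so $\x$ is a PSNE if and only if
\begin{equation}\label{eq:stable}
x_if_i(\x_{-i})\geq0\qquad\text{for every player }i.
\end{equation}
For a set $S$ of players, an \emph{$S$-equilibrium} is a PSNE in which all of $S$ plays $1$.

\subsection{Uniqueness: Problem Formulation}
\label{sec:unique}

The question whether an $S$-equilibrium is unique can be posed in three ways.
\begin{itemize}
\item[(U1)] Is there at most one $S$-equilibrium?
\item[(U2)] Given an $S$-equilibrium, is it the only one?
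\item[(U3)] Is there exactly one $S$-equilibrium?
\end{itemize}
The answers agree whenever an $S$-equilibrium exists. Irfan and Ortiz certify a ``no'' answer by two distinct equilibria, which is valid for (U1) and (U2). Their application to influential nodes starts from a desired equilibrium, as in (U2). We prove co-NP-hardness for all three versions and membership for the first two. Proposition~\ref{prop:exact} explains why membership cannot be expected for (U3).

\section{Hardness Results}

We use two classical results. Satisfiability of CNF formulas is NP-complete \citep{Cook}. Counting the satisfying assignments of a CNF formula and counting the perfect matchings of a graph are both \#P-complete \citep{Valiant}.\footnote{As in Valiant's paper, \#P-completeness refers to polynomial-time Turing reductions. Each of our counting reductions makes one query.}

\begin{theorem}[\citealp{IO}]\label{thm:main}
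Let the input be an LIG, together with a non-empty set $S$ of players or an integer $k\geq1$ where mentioned.
\begin{enumerate}
\item Each of the following is NP-complete to decide:
\begin{enumerate}
\item whether the game has a PSNE;
\item whether it has an $S$-equilibrium;
\item whether it has a PSNE in which at least $k$ players play $1$.
\end{enumerate}
\item Uniqueness of an $S$-equilibrium is co-NP-complete in the forms \textup{(U1)} and \textup{(U2)}, and co-NP-hard in the form \textup{(U3)}.
\item Counting PSNE is \#P-complete, and it remains so on bipartite graphs and on stars.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof Sketch.}
One biased pair per clause turns the satisfying assignments of a formula into the PSNE of a bipartite game. This gives part~1 and bipartite counting. Planting one extra satisfying assignment gives part~2. A single pair, biased by a subset sum, gives the star.\qed

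\subsection{Complete Proofs of Hardness Results}

Let $L_1,\dots,L_m$ be affine functions that take integer values on $\{-1,1\}^n$. The LIG $\G(L_1,\dots,L_m)$ has players $x_1,\dots,x_n$ and a pair of players $y_c,z_c$ for each $c=1,\dots,m$. We use the same symbol for a player and its action. The influence functions are
\[
f_{x_j}=0,\qquad f_{y_c}=L_c(\x)+z_c,\qquad f_{z_c}=-y_c.
\]
Every edge has exactly one endpoint among the $y_c$, so the underlying graph is bipartite.

\begin{lemma}\label{lem:pennies}
A joint action $(\x,\y,\z)$ is a PSNE of $\G(L_1,\dots,L_m)$ if and only if, for every $c$,
\[
L_c(\x)\neq0,\qquad y_c=\sgn L_c(\x),\qquad z_c=-y_c.
\]
\end{lemma}

\begin{proof}
Condition~\eqref{eq:stable} always holds for $x_j$. For $z_c$ it says $z_c=-y_c$. After this substitution, the condition $y_c(L_c(\x)+z_c)\geq0$ for $y_c$ reads $y_cL_c(\x)\geq1$. Since $L_c(\x)$ is an integer, this means that it is nonzero and has sign $y_c$.
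\end{proof}

Let $\varphi$ be a CNF formula with variables $v_1,\dots,v_n$ and clauses $C_1,\dots,C_m$, where $m\geq1$. Read $x_j=1$ as ``$v_j$ is true.'' The number of true literals in $C_c$ is the affine function
\[
L_c(\x)=\sum_{v_j\in C_c}\frac{1+x_j}{2}+\sum_{\neg v_j\in C_c}\frac{1-x_j}{2}.
\]
The game $\G_\varphi=\G(L_1,\dots,L_m)$ can be built in polynomial time, and its influence factors lie in $\{0,\pm\frac12,\pm1\}$. Each $L_c(\x)$ is positive if $C_c$ is satisfied and zero otherwise, so the lemma gives the following.

\begin{corollary}\label{cor:sat}
The PSNE of $\G_\varphi$ are exactly the joint actions $(\x,\mathbf{1},-\mathbf{1})$ in which $\x$ satisfies $\varphi$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Membership.} Condition~\eqref{eq:stable} can be checked in polynomial time. Hence the problems of part~1 are in NP, and counting is in \#P. Two distinct $S$-equilibria certify a ``no'' answer to (U1) or (U2), so these are in co-NP.

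\medskip\noindent
\emph{Part 1.} Take $\G_\varphi$ with $S=\{y_1\}$ and $k=1$. By Corollary~\ref{cor:sat}, each of the three answers is ``yes'' exactly when $\varphi$ is satisfiable.

\medskip\noindent
\emph{Part 2.} We plant a solution, as \citet{BG} do for unique satisfiability. With a new variable $t$, put
\[
\psi=\bigwedge_{c=1}^m(C_c\vee t)\ \wedge\ \bigwedge_{j=1}^n(v_j\vee\neg t).
\]
With $t$ false, the solutions of $\psi$ are those of $\varphi$. With $t$ true, the only solution makes every variable true. So, for $S=\{y_1\}$, the game $\G_\psi$ has the known $S$-equilibrium $(\mathbf{1},\mathbf{1},-\mathbf{1})$, and it has no other exactly when $\varphi$ is unsatisfiable. This proves co-NP-hardness of (U1), (U2), and (U3).

\medskip\noindent
\emph{Part 3.} The bipartite game $\G_\varphi$ has as many PSNE as $\varphi$ has satisfying assignments. For stars, take positive integers $a_1,\dots,a_n,W$ and the single function
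\[
L(\x)=\sum_{j=1}^n a_j\,\frac{1+x_j}{2}-W.
\]
The graph of $\G(L)$ is a star with center $y_1$. By Lemma~\ref{lem:pennies}, its number of PSNE is
\[
2^n-\Bigl|\Bigl\{J\subseteq\{1,\dots,n\}:\ \sum_{j\in J}a_j=W\Bigr\}\Bigr|.
\]
Counting these subsets is \#P-hard by the digit encoding of \citet{Karp}, which we recall. Given a graph with vertices $1,\dots,r$ and $n\geq1$ edges, let $B=n+1$ and $W=\sum_{p=1}^rB^p$, and let $a_j=B^p+B^q$ if the $j$th edge is $\{p,q\}$. These numbers have polynomially many bits. The base-$B$ digit of $\sum_{j\in J}a_j$ in position $p$ is the number of edges of $J$ at $p$, since that number is less than $B$. So the sum equals $W$ exactly when $J$ is a perfect matching.
\end{proof}

\subsection{A Brief Note on ``Exactly One''}

This subsection is not needed for Theorem~\ref{thm:main}. A game with no $S$-equilibrium is a ``no'' instance of (U3), and no pair of equilibria certifies this. The gap is unlikely to be closed by a different certificate.

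\begin{proposition}\label{prop:exact}
If \textup{(U3)} is in co-NP, then the polynomial hierarchy collapses.
\end{proposition}

\begin{proof}
Let USAT be the set of CNF formulas with exactly one satisfying assignment. By Corollary~\ref{cor:sat}, the map $\varphi\mapsto(\G_\varphi,\{y_1\})$ reduces USAT to (U3), so the hypothesis puts USAT in co-NP. Let $\mathrm{D^P}$ be the class of differences of two NP languages. It contains NP, so $\text{co-NP}\subseteq\text{co-}\mathrm{D^P}$. \citet{CK} proved that the polynomial hierarchy collapses if $\mathrm{USAT}\in\text{co-}\mathrm{D^P}$; see also \citet{CKR}.
\end{proof}

\section{Conclusion}

An LIG can impose any system of integer-valued affine constraints $L_c(\x)\neq0$, using two players per constraint and producing one equilibrium per solution. Every part of the hardness theorem follows from this fact. The construction also shows how little feedback the hardness needs: the only directed cycles of influence in our games are the disjoint pairs $y_c,z_c$, and one such pair already makes counting hard.

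\end{document}
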